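\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\ld}[1]{{}^{\vee}#1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On homological integrals, Hopf monads and\\ Frobenius-type properties in higher degrees}
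\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hopf algebra with a non-zero integral is finite dimensional and Frobenius, and its integral is unique up to a scalar. We prove a counterpart of this theorem in every cohomological degree, for Hopf monads with a right adjoint on the direct sum completion of a semisimple tensor category. A single non-zero dualizable object of integrals, in the lowest possible degree, forces the integrals to be invertible, the unit to have a free resolution of finite type, and the category of algebras to be Gorenstein. It also yields Poincar\'e duality and a shifted Wirthm\"uller isomorphism. No homological finiteness is assumed.

In particular, let $H$ be a countably generated Hopf algebra with bijective antipode. If the first non-zero space $\Ext^n_H(\Bbbk,H)$ is finite dimensional, then $H$ is Artin--Schelter Gorenstein of injective dimension $n$, and $\Bbbk$ is of type $FP_\infty$.

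We also show that uniqueness of integrals fails as early as the second non-zero degree: for every $r\geq1$, there is a torsion-free hyperbolic group $G$ with $\Ho^3(G,\Z G)\cong\Z^r$.

\smallskip
{\bf MSC2020} 18C15; 18M05; 16T05; 16E65; 20J06
\end{abstract}

\section{Introduction}

The theorems of Sweedler~\cite{sweedler} and of Larson and Sweedler~\cite{ls} draw three conclusions from the existence of one non-zero integral in a Hopf algebra: finiteness, uniqueness of the integral, and the Frobenius property. Balan~\cite{balan} studied the last of these for Hopf monads~\cite{bv,blv}. For a Hopf adjunction $L\dashv U$ satisfying a descent condition, and such that $L\I$ has a suitable dual, she identified the right adjoint of $U$ with a twist of $L$. This is a Wirthm\"uller isomorphism in the sense of~\cite{fhm}.\footnote{It is also asked in~\cite{balan} whether $U\cong V$ in every linearly distributive adjunction $(U,V)\dashv(R,L)$ between monoidal categories. The answer is no. Take the chains $\{0<1\}$ and $\{0<a<1\}$, with the minimum as tensor product. Put $U(0)=0$, $V(0)=a$, $U(1)=V(1)=1$, and let $R=L$ send $0,a$ to $0$ and $1$ to $1$. All these maps preserve minima, $U\leq V$ and $U\dashv R=L\dashv V$, while every diagram in a poset commutes.} On rigid categories, a Larson--Sweedler theorem for Hopf monads was recently obtained in~\cite{chr}.

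\medskip

In all these results $L\I$ is dualizable, which excludes enveloping algebras, coordinate rings of quantum groups and algebras of infinite groups. Yet many of these are Frobenius up to a shift. Their integrals are found in $\Ext^n_H(\Bbbk,H)$ for some $n>0$~\cite{lwz}, and the Frobenius property is replaced by the Artin--Schelter Gorenstein property. One would like to know whether such a \emph{homological} integral is as powerful as an ordinary one. Does it imply finiteness, uniqueness and duality by itself?

\medskip

For Hopf algebras, the standard criterion~\cite[Lemma~3.2]{bz}, recalled in~\cite[Section~2]{brown}, assumes that $H$ is noetherian, that it has finite injective dimension, and that all the spaces $\Ext^j_H(\Bbbk,H)$ are finite dimensional. More is known for groups. Farrell~\cite{farrell} proved uniqueness in the first non-zero degree under finiteness assumptions on the resolution of $\Bbbk$. Margolis~\cite{margolis} removed these assumptions for countable groups, and obtained coarse Poincar\'e duality, by methods of coarse geometry.

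\medskip

We show that the answer is positive in the lowest degree, for every Hopf monad with a right adjoint over a semisimple base (Theorems~\ref{main} and~\ref{countable}). Finite injective dimension, finiteness of the resolution of the unit, and the vanishing of all the other integrals are among the conclusions. The proof is algebraic. The integral first bounds the homological dimensions of projective and injective objects. These bounds allow duality to be tested on injective objects alone, and duality for products then gives finiteness.

\medskip

In the other degrees the answer is negative, already for groups. The dimension of $\Ho^1(G,\Bbbk G)$ is $0$, $1$ or $\infty$ for finitely generated $G$, by the theory of ends. Farrell~\cite{farrell2} proved the same for $\Ho^2(G,\mathbb F_2G)$, when $G$ is finitely presented and has an element of infinite order. We show that in each degree $n\geq3$ every finite dimension occurs, for groups with a finite classifying space (Theorem~\ref{nonunique}). We know of no earlier example of finite dimension greater than one.

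\medskip

We do not settle the question of Brown and Goodearl (see~\cite{brown}), whose Artin--Schelter part asks whether our hypothesis holds for every noetherian Hopf algebra. Unlike~\cite{balan}, we also need the base category to be semisimple.

\medskip

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:int} constructs the homological integrals of a Hopf adjunction, and Section~\ref{sec:main} proves the main theorems. Section~\ref{sec:monads} translates them to Hopf monads and Hopf algebras, and closes with the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hopf adjunctions over a semisimple base}\label{ssec:setting}

Categories and functors are linear over a field $\Bbbk$. Let $\C_0$ be an essentially small semisimple rigid monoidal category, with simple unit $\I$, whose simple objects have only scalar endomorphisms. Let $\C$ be its completion under arbitrary direct sums. The basic example is the category $\C=\Vect$ of all vector spaces. In $\C$, every exact sequence splits, and a tensor product of non-zero objects is non-zero.

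We write $X^\vee$ and $\ld X$ for the two duals of an object, with coevaluations $\I\to X^\vee\ot X$ and $\I\to X\ot\ld X$. Thus $\ld X\ot-\dashv X\ot-$ and $-\ot X\dashv-\ot\ld X$.

\medskip

Throughout, $\D$ is a cocomplete abelian monoidal category, and $U:\D\to\C$ is an exact faithful strong monoidal functor which preserves direct sums and has a left adjoint $L$. The functor $L$ is comonoidal, with structure morphisms $L_2:L(X\ot Y)\to LX\ot LY$. Writing $\epsilon$ for the counit, we assume that $L\dashv U$ is a \emph{Hopf adjunction}~\cite{blv}: both Hopf operators
\begin{align*}
\mathbb H^l&=(1\ot\epsilon)L_2:\ L(X\ot UM)\longrightarrow LX\ot M,\\
\mathbb H^r&=(\epsilon\ot1)L_2:\ L(UM\ot X)\longrightarrow M\ot LX
\end{align*}
are invertible.

An object $V$ of $\D$ is \emph{finite} if $UV$ lies in $\C_0$. The objects $LX$ are called \emph{free}, and $\F$ denotes the full subcategory of those with $X$ in $\C_0$. The objects of $\F$ need not be finite. An object is \emph{of type $FP_\infty$} if it has a resolution by objects of $\F$.

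The objects of $\F$ are compact projective generators of $\D$. Hence $\D$ is equivalent to the category of linear functors $\F^{\mathsf{op}}\to\Vect$, and $U$ has a right adjoint $R$. The projective objects are the summands of the objects $LX$, and the injective objects are the summands of the objects $RX$. Applying $U$, one sees that $\I$ is simple and that the tensor product of $\D$ is exact and cocontinuous in each variable. We denote the right adjoint of $-\ot M$ by $[M,-]$.

\begin{lemma}\label{basic}
Let $P$ be a projective object, $I$ an injective object and $V$ a finite object of $\D$.
\begin{enumerate}
\item For every $M$, the objects $P\ot M$ and $M\ot P$ are projective.
\item The functor $[-,-]$ is exact in each variable, and $[P,N]$ is injective for every $N$.
\item The object $V$ has both duals, and they are finite. Moreover, $V\ot I$ is injective and $V\ot RX\cong R(UV\ot X)$.
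\end{enumerate}
\end{lemma}

\begin{proof}
The Hopf operators give the first assertion, as well as natural isomorphisms
\[
\D(LX,[M,N])\cong\C(X\ot UM,UN),\qquad \D(M,[LX,N])\cong\C(UM\ot X,UN).
\]
The right-hand sides are exact in $M$ and $N$, which proves the second assertion.

The functor $U$ is monadic and preserves internal homs on both sides~\cite[Theorem~3.6]{blv}. It therefore inverts the canonical morphism $N\ot[V,\I]\to[V,N]$. As $U$ reflects isomorphisms, $[V,\I]$ is a dual of $V$. The other dual is obtained symmetrically, and both are finite because $U$ preserves duals. The remaining claims follow from $\D(M,V\ot N)\cong\D(\ld V\ot M,N)$.
\end{proof}

\subsection{Inverse systems}

An inverse system $(A_\alpha)$ over a directed set is \emph{pro-zero} if for each $\alpha$ some transition morphism $A_\beta\to A_\alpha$ vanishes. All the derived limits $\varprojlim^p$, $p\geq0$, of a pro-zero system of vector spaces are zero, since they are functors on the pro-category~\cite[Section~15]{mardesic}. For towers we shall need a converse, which is the linear form of an argument of Gray~\cite{gray}.

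\begin{lemma}\label{tower}
Let $(A_m)_{m\in\mathbb N}$ be a tower of vector spaces of countable dimension. If $\varprojlim A_m=0$ and $\varprojlim^1A_m$ has countable dimension, then the tower is pro-zero.
\end{lemma}

\begin{proof}
Fix $m$, and let $B_i$ be the image of $A_i\to A_m$ for $i\geq m$. Then $\varprojlim^1A_i$ maps onto
\[
{\varprojlim}^1B_i=\operatorname{coker}\bigl(A_m\to\varprojlim A_m/B_i\bigr).
\]
Hence $\varprojlim A_m/B_i\cong\prod_iB_i/B_{i+1}$ has countable dimension, and so the chain $(B_i)$ stabilises. As $m$ varies, the stable images form a tower of surjections with limit zero. They are therefore all zero.
\end{proof}

\section{Hopf adjunctions and homological integrals}\label{sec:int}

\subsection{Coinvariants yield a duality}

The functor $\Vect\to\D$ sending $\Bbbk$ to $\I$ and preserving sums has a left adjoint $\Gamma:\D\to\Vect$, the functor of \emph{coinvariants}. Indeed, by semisimplicity of $\C$ this adjoint exists on free objects, with
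\[
\Gamma LX=\C(\I,X),
\]
and every object is a cokernel of a morphism between free ones. We denote the left derived functors of $\Gamma$ by $\Gamma_j$. For modules over a Hopf algebra $H$, they are $\Tor^H_j(\Bbbk,-)$.

The Hopf operators give $\Gamma(M\ot LX)\cong\C(\I,UM\ot X)$, and similarly on the other side. So $\Gamma(-\ot P)$ and $\Gamma(P\ot-)$ are exact when $P$ is projective. By Lemma~\ref{basic}, the space $\Gamma_j(M\ot N)$ can be computed by resolving either $M$ or $N$.

The next lemma plays the role of the antipode.

\begin{lemma}\label{dagger}
The assignment $(LX)^\dagger=L(X^\vee)$ extends to an equivalence $\F^{\mathsf{op}}\to\F$, and there are isomorphisms
\begin{equation}\label{eq:dagger}
\Gamma(F^\dagger\ot M)\cong\D(F,M),\qquad\Gamma(M\ot F)\cong\D(F^\dagger,M),
\end{equation}
natural in $F\in\F$ and $M\in\D$.
\end{lemma}

\begin{proof}
Let $F=LX$. View the coevaluation $d:\I\to X^\vee\ot X$ as an element of $\Gamma L(X^\vee\ot X)$, and let $e_F\in\Gamma(F^\dagger\ot F)$ be its image under $\Gamma L_2$. If $f:F\to M$ has mate $\bar f:X\to UM$, then $(1\ot f)L_2=\mathbb H^l\circ L(1\ot\bar f)$. Thus the map $f\mapsto\Gamma(1\ot f)(e_F)$ is the composite of the bijections
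\[
\D(F,M)\cong\C(X,UM)\cong\C(\I,X^\vee\ot UM)\xrightarrow{\ \Gamma\mathbb H^l\ }\Gamma(F^\dagger\ot M).
\]
In the same way, $\mathbb H^r$ shows that $g\mapsto\Gamma(g\ot1)(e_F)$ is a bijection from $\D(F^\dagger,M)$ to $\Gamma(M\ot F)$.

For $f:F\to F'$, define $f^\dagger$ by $\Gamma(f^\dagger\ot1)(e_{F'})=\Gamma(1\ot f)(e_F)$. This gives a fully faithful functor, for which both bijections are natural. It is essentially surjective because $X\cong(\ld X)^\vee$.
\end{proof}

Consequently, $N\mapsto\Gamma(N\ot-)$ is an equivalence between $\D$ and the category of \emph{covariant} linear functors $\F\to\Vect$. We can therefore extend $\dagger$ to a contravariant functor on $\D$, by requiring that
\[
\Gamma(M^\dagger\ot F)\cong\D(M,F)\qquad(F\in\F).
\]
The functor $\Gamma(M^\dagger\ot-)$ is cocontinuous, so it is the left Kan extension of its restriction to $\F$. The isomorphism above thus extends to an evaluation map
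\begin{equation}\label{eq:ev}
\Gamma(M^\dagger\ot N)\longrightarrow\D(M,N),
\end{equation}
natural in $M,N\in\D$.

\subsection{Homological integrals and depth}\label{ssec:depth}

Fix a free resolution $P\to\I$. Then $P^\dagger$ is a cochain complex in non-negative degrees.

\begin{definition}
The \emph{object of integrals of degree $j$} is $\Int^j=\Ho^j(P^\dagger)$. The \emph{depth} of the adjunction is the least $j$ such that $\Gamma_j(I)\neq0$ for some injective object $I$, or $\infty$ if there is no such $j$.
\end{definition}

By construction,
\begin{equation}\label{eq:int}
\C(X^\vee,U\Int^j)\cong\Gamma(\Int^j\ot LX)\cong\Ext^j(\I,LX)\qquad(X\in\C_0).
\end{equation}
For a Hopf algebra $H$, the object $\Int^j$ is the right module $\Ext^j_H(\Bbbk,H)$, turned into a left module by means of the antipode.

\medskip

Write each term of $P$ as a direct sum of objects of $\F$. These objects being compact, $P$ is the directed union of its subcomplexes $P_\alpha$ which consist of finitely many of the summands. Each $P_\alpha^\dagger$ is a bounded complex of objects of $\F$.

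\begin{proposition}\label{depth}
\leavevmode
\begin{enumerate}
\item The functor $\Gamma_j$ vanishes on all injective objects if and only if the system $(\Ho^j(P_\alpha^\dagger))_\alpha$ is pro-zero.
\item Assume that the depth is at least $n$. For every projective object $F$,
\[
\Ext^j(\I,F)=0\quad(j<n),\qquad\Ext^n(\I,F)\cong\varprojlim\Gamma(\Ho^n(P_\alpha^\dagger)\ot F).
\]
In particular, $\Int^j=0$ for $j<n$, and $\Int^n\cong\varprojlim\Ho^n(P_\alpha^\dagger)$.
\item If $\I$ is of type $FP_\infty$, the depth is the infimum of those $j$ for which $\Int^j\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $I$ be injective. The complex $I\ot P$ is a projective resolution of $I$, so~\eqref{eq:dagger} gives
\[
\Gamma_j(I)\cong\varinjlim\Ho_j\bigl(\D(P_\alpha^\dagger,I)\bigr)\cong\varinjlim\D(\Ho^j(P_\alpha^\dagger),I).
\]
This vanishes if the system is pro-zero. Conversely, embed $\Ho^j(P_\alpha^\dagger)$ in an injective object. If the embedding becomes zero in the colimit, then some transition morphism is zero.

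2. Filtered colimits are exact in $\D$. Hence the total complex of the simplicial complex of complexes $[p]\mapsto\bigoplus_{\alpha_0\leq\dots\leq\alpha_p}P_{\alpha_0}$ is again a projective resolution of $\I$. Applying $\D(-,F)$ to it gives the usual first quadrant spectral sequence
\[
{\varprojlim}^p\,\Ho^q\bigl(\D(P_\alpha,F)\bigr)\ \Longrightarrow\ \Ext^{p+q}(\I,F).
\]
By~\eqref{eq:dagger} and the exactness of $\Gamma(-\ot F)$, we have $\Ho^q(\D(P_\alpha,F))\cong\Gamma(\Ho^q(P_\alpha^\dagger)\ot F)$. This system is pro-zero for $q<n$, so the corresponding rows vanish, and both formulas follow. The statements on integrals follow by taking $F$ in $\F$, as the functors $\Gamma(-\ot F)\cong\D(F^\dagger,-)$ preserve limits and jointly reflect isomorphisms.

3. Choosing $P$ with terms in $\F$, we get $\Gamma_j(I)\cong\D(\Int^j,I)$ for every injective $I$.
\end{proof}

\section{Frobenius-type properties in higher degrees}\label{sec:main}

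\subsection{The shifted Wirthm\"uller isomorphism}

We begin with a criterion for the Gorenstein property. It adapts to complexes an argument which goes back to Gedrich and Gruenberg~\cite{gg}; see~\cite{rz} for the Gorenstein dimensions of Hopf algebras.

\begin{lemma}\label{gorenstein}
Let $W$ be a complex of projective objects in degrees $-n,\dots,0$. Suppose that there is a morphism $g:\I\to W$ in the derived category of $\D$ such that $\Ho^0(g)$ is a monomorphism. Then injective objects have projective dimension at most $n$, and projective objects have injective dimension at most $n$.
\end{lemma}

\begin{proof}
The monomorphism $\iota=\Ho^0(g)$ is the composite $\I\to W\to\Ho^0(W)$.

If $I$ is injective, the monomorphism $\iota\ot I$ splits. So $I$ is a retract of $W\ot I$ in the derived category. By Lemma~\ref{basic}, this is a complex of projective objects in degrees $-n,\dots,0$. Hence $\Ext^j(I,-)=0$ for $j>n$.

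If $F$ is projective, the epimorphism $[\iota,F]:[\Ho^0(W),F]\to F$ splits. So $F$ is a retract of $[W,F]$, which is a complex of injective objects in degrees $0,\dots,n$. Hence $\Ext^j(-,F)=0$ for $j>n$.
\end{proof}

\begin{definition}
The adjunction $L\dashv U$ is \emph{Frobenius in degree $n$} if $\I$ is of type $FP_\infty$, the object $\Int^n$ is invertible, and $\Int^j=0$ for $j\neq n$.
\end{definition}

\begin{theorem}\label{main}
Let $L\dashv U$ be a Hopf adjunction as in Section~\ref{ssec:setting}, and let $n\geq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] The depth is at least $n$, and $\Int^n$ has a non-zero finite subobject $C$.
\item[(ii)] The adjunction is Frobenius in degree $n$.
\end{enumerate}
In this case $C=\Int^n$, and the following hold.
\begin{enumerate}
\item[(a)] Injective objects have projective dimension at most $n$, and projective objects have injective dimension at most $n$.
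\item[(b)] For $M$ of finite projective dimension and for all $j$, there are natural isomorphisms
\[
\Ext^j(\I,M)\cong\Gamma_{n-j}(C\ot M).
\]
\item[(c)] For $V$ finite and $X\in\C$, we have $\Ext^j(V,LX)=0$ if $j\neq n$, and there is a natural isomorphism
\[
\Ext^n(V,LX)\cong\D\bigl(V,R(UC\ot X)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Invertible objects are finite, so (ii) implies (i) by Proposition~\ref{depth}(3). Assume (i), and let $Q\to C$ be a projective resolution. By Proposition~\ref{depth}(2), the complex $P^\dagger$ has no cohomology below degree $n$. The inclusion $C\subseteq\Ho^n(P^\dagger)$ is therefore induced by a chain map
\[
t:Q[-n]\longrightarrow P^\dagger .
\]

\medskip\noindent\emph{Step 1: the Gorenstein property.}
Since $\Int^n\cong\varprojlim\Ho^n(P_\alpha^\dagger)$, the kernels of the morphisms $C\to\Ho^n(P_\alpha^\dagger)$ form a directed family with intersection zero. As $C$ has finite length, one of them is zero. For such an $\alpha$, let $W'$ be the quotient of $P_\alpha^\dagger[n]$ by its terms of positive degree. Then $W'$ is a complex of projective objects in degrees $-n,\dots,0$, and $\Ho^n(P_\alpha^\dagger)$ embeds in $\Ho^0(W')$. So $t$ gives a morphism $C\to W'$ in the derived category which is a monomorphism on $\Ho^0$. The composite
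\[
\I\longrightarrow C\ot\ld C\longrightarrow W'\ot\ld C
\]
satisfies the hypothesis of Lemma~\ref{gorenstein}. This proves (a). In particular, an object has finite projective dimension if and only if it has finite injective dimension.

\medskip\noindent\emph{Step 2: the duality map.}
Composing $t$ with the evaluation~\eqref{eq:ev} gives a natural chain map
\[
\theta_M:\Gamma(Q\ot M)[-n]\longrightarrow\D(P,M),
\]
which induces maps $\theta^j_M:\Gamma_{n-j}(C\ot M)\to\Ext^j(\I,M)$. Let $K(M)$ be the cone of $\theta_M$. All its terms are exact functors of $M$, so short exact sequences give long exact sequences in its cohomology.

Suppose that $M$ is free. Then the source of $\theta_M$ has cohomology only in degree $n$, while its target has none below degree $n$, by Proposition~\ref{depth}(2). Moreover, $\theta_M^n$ is injective. For $M\in\F$, it is the inclusion $\Gamma(C\ot M)\subseteq\Gamma(\Int^n\ot M)$. In general, each element of $\Gamma(C\ot M)$ comes from a direct summand of $M$ lying in $\F$. It follows that $\Ho^jK(M)=0$ for $j<n$, and the same then holds for projective $M$. By dimension shifting,
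\begin{equation}\label{eq:cone}
\Ho^jK(M)=0\quad\text{for }j<n-m,\quad\text{if $M$ has projective dimension at most $m$.}
\end{equation}

\medskip\noindent\emph{Step 3: duality for injective objects.}
Let $I$ be injective. Then so is $C\ot I$. Hence $\Gamma_i(C\ot I)$ vanishes for $i<n$ by the assumption on the depth, and for $i>n$ by (a). Both sides of $\theta_I$ thus have cohomology only in degree $0$. By (a) and~\eqref{eq:cone} we have $\Ho^{-1}K(I)=0$, so that
\[
\theta_I^0:\Gamma_n(C\ot I)\longrightarrow\D(\I,I)
\]
is injective.

To prove surjectivity, we first show that $\theta^0$ is not identically zero. The system $(\Ho^n(P_\alpha^\dagger))$ has non-zero limit. By Proposition~\ref{depth}(1), there is an injective $I_0$ with $\Gamma_n(I_0)\neq0$. The coevaluation makes $I_0$ a direct summand of $C\ot\ld C\ot I_0$, and $\ld C\ot I_0$ is a direct summand of some $RY$. Therefore $\Gamma_n(C\ot RY)\neq0$, and the image of $\theta^0_{RY}$ contains a non-zero element
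\[
y\in\D(\I,RY)\cong\C(\I,Y).
\]
Now $y$ is a split monomorphism in $\C$. So every morphism $y':\I\to Y'$ in $\C$ has the form $fy$, and by naturality it lies in the image of $\theta^0_{RY'}$. Thus $\theta^0_I$ is bijective for every $I=RY'$, and hence for every injective $I$.

It follows that $\theta_M$ is a quasi-isomorphism whenever $M$ has finite injective dimension. This proves (b). Taking $M$ in $\F$ and using~\eqref{eq:int}, we obtain $C=\Int^n$ and $\Int^j=0$ for $j\neq n$.

\medskip\noindent\emph{Step 4: invertibility.}
By Lemma~\ref{basic}(3) and Step~3,
\[
\Gamma_nR(UC\ot X)\cong\Gamma_n(C\ot RX)\cong\C(\I,X).
\]
The case $X=\I$ shows that $UC$ has a simple summand $Y$ with $\Gamma_n(RY)\neq0$. As $\Gamma_nR$ is additive, every simple $X$ satisfies
\[
\dim\C(\ld{(UC)}\ot Y,X)=\dim\C(Y,UC\ot X)\leq\dim\C(\I,X).
\]
The non-zero object $\ld{(UC)}\ot Y$ is therefore isomorphic to $\I$. In particular $UC$ is simple, so $UC=Y$ and $\ld Y\ot Y\cong\I$. Write $Y\ot\ld Y\cong\I\oplus Z$. Tensoring with $Y$ gives $Y\cong Y\oplus(Z\ot Y)$, whence $Z=0$. So $U$ inverts the evaluation and the coevaluation of $C$, and $C$ is invertible.

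\medskip\noindent\emph{Step 5: finiteness.}
We use the method of Bieri and Eckmann~\cite{be}. Let $\mathcal K$ be the class of objects $N$ such that the canonical map
\[
\Gamma_j\Bigl(N\ot\prod_\lambda F_\lambda\Bigr)\longrightarrow\prod_\lambda\Gamma_j(N\ot F_\lambda)
\]
is bijective, for all $j$ and all families $(F_\lambda)$ in $\F$. By Lemma~\ref{dagger}, $\mathcal K$ contains $\F$. By the five lemma, it contains the kernel of any epimorphism between two of its objects. The functors $\Ext^j(M,-)$ preserve products, so $\prod F_\lambda$ has injective dimension at most $n$, by (a). Applying (b) to this product and to its factors shows that $C\in\mathcal K$.

Every $N\in\mathcal K$ is a quotient of an object of $\F$. To see this, take the family indexed by all pairs $\lambda=(F,x)$, with $F$ in a skeleton of $\F$ and $x\in\Gamma(N\ot F)$. The element $(x)_\lambda$ lifts to $\Gamma(N\ot\prod F_\lambda)$. By cocontinuity, the lift comes from $\Gamma(N'\ot\prod F_\lambda)$, where $N'\subseteq N$ is a quotient of an object of $\F$. By~\eqref{eq:dagger}, every morphism $F^\dagger\to N$ then factors through $N'$, so $N'=N$.

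By induction, $C$ has a resolution by objects of $\F$. Tensoring it with $\ld C$ and using the Hopf operators gives such a resolution of $\I$. This completes the proof of (ii).

\medskip\noindent\emph{Step 6: the Wirthm\"uller isomorphism.}
For finite $V$, assertion (b) gives
\[
\Ext^j(V,LX)\cong\Ext^j(\I,LX\ot\ld V)\cong\Gamma_{n-j}(C\ot LX\ot\ld V).
\]
The object on the right is free on $UC\ot X\ot\ld{(UV)}$. So this space is zero for $j\neq n$, and for $j=n$ it is $\C(UV,UC\ot X)\cong\D(V,R(UC\ot X))$.
\end{proof}

\begin{remark}
Assertion (c) says that finite objects cannot distinguish the shifted left adjoint $L(-)[n]$ from the twisted right adjoint $R(UC\ot-)$. For $n>0$ the restriction to finite objects is needed, as one sees by taking $V$ projective. For $n=0$ the condition on the depth is empty. For a finite dimensional Hopf algebra, (c) then becomes the isomorphism between induction and coinduction.
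\end{remark}

\subsection{Countable Hopf adjunctions}

In the countable case, the depth can be removed from the hypothesis. Let $\Omega$ be the direct sum of a set of representatives of the simple objects of $\C$. We call $L\Omega$ the \emph{regular object}; for a Hopf algebra, it is the regular module. An object of $\C$ is \emph{countable} if it is a countable direct sum of simple objects. The adjunction is \emph{countable} if $\Omega$ and $UL\Omega$ are countable.

\begin{theorem}\label{countable}
Let $L\dashv U$ be a countable Hopf adjunction. Assume that $\Ext^j(\I,L\Omega)$ vanishes for $j<n$, and is non-zero and finite dimensional for $j=n$. Then the adjunction is Frobenius in degree $n$, and all the conclusions of Theorem~\ref{main} hold. In particular, $\Ext^j(\I,L\Omega)$ is one-dimensional for $j=n$ and zero otherwise.
\end{theorem}

\begin{proof}
If $UM$ is countable, so is $ULUM$. Resolving by counits, we may therefore take each term of $P$ to be a countable sum of objects of $\F$. Then the subcomplexes $P_\alpha$ contain a cofinal sequence $(P_{\alpha_m})$. The spaces
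\[
A^j_m=\Ho^j\bigl(\D(P_{\alpha_m},L\Omega)\bigr)\cong\Gamma\bigl(\Ho^j(P_{\alpha_m}^\dagger)\ot L\Omega\bigr)
\]
have countable dimension, and fit into the Milnor exact sequences
\[
0\longrightarrow{\varprojlim}^1A_m^{j-1}\longrightarrow\Ext^j(\I,L\Omega)\longrightarrow\varprojlim A^j_m\longrightarrow0 .
\]
For $j<n$, it follows that $\varprojlim A_m^j=0$ and that $\varprojlim^1A_m^j$ is finite dimensional. By Lemma~\ref{tower}, the tower $(A^j_m)$ is pro-zero. The functor $\Gamma(-\ot L\Omega)\cong\C(\I,U(-)\ot\Omega)$ is faithful, so $(\Ho^j(P_\alpha^\dagger))$ is pro-zero too. By Proposition~\ref{depth}(1), the depth is at least $n$.

Let $X$ range over the simple summands of $\Omega$. Both canonical maps
\[
\bigoplus_X\Ext^n(\I,LX)\longrightarrow\Ext^n(\I,L\Omega)\longrightarrow\prod_X\Ext^n(\I,LX)
\]
are injective. For the first this is clear, and for the second it follows from the limit formula of Proposition~\ref{depth}(2). By~\eqref{eq:int}, the first map shows that $\Int^n$ is finite, and the second that it is non-zero. So Theorem~\ref{main} applies. The last assertion is the case $V=\I$, $X=\Omega$ of Theorem~\ref{main}(c).
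\end{proof}

\begin{remark}
In Theorem~\ref{main}, the condition on the depth cannot be weakened to the vanishing of $\Int^j$ for $j<n$. For the group algebra of $\mathbb Q/\Z$, we have $\Int^0=0$ and $\Int^1\neq0$, since this group has infinitely many ends. By commutativity the action on $\Int^1$ is trivial, so there are non-zero finite subobjects. But the group is not finitely generated, and $\I$ is not of type $FP_\infty$.
\end{remark}

\section{Hopf monads and their integrals}\label{sec:monads}

\subsection{Hopf monads with a finite first integral are Frobenius}

Let $T$ be a Hopf monad on $\C$ whose underlying functor has a right adjoint. Then $T$ preserves colimits, and it is exact because $\C$ is semisimple. So the category $\C^T$ of $T$-algebras is cocomplete and abelian, and its forgetful functor is exact, faithful and cocontinuous. The free--forgetful adjunction is Hopf~\cite[Theorem~2.15]{blv}. Theorem~\ref{main} therefore applies to every such monad, while Theorem~\ref{countable} takes the following form.

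\begin{theorem}\label{monad}
Let $T$ be a Hopf monad on $\C$ with a right adjoint, such that $\Omega$ and $T\Omega$ are countable. Suppose that the spaces $\Ext^j_{\C^T}(\I,T\Omega)$ are not all zero, and let $n$ be the first degree in which they do not vanish. Then exactly one of the following holds:
\begin{enumerate}
\item The space $\Ext^n_{\C^T}(\I,T\Omega)$ is infinite dimensional.
\item The free--forgetful adjunction is Frobenius in degree $n$. In particular, $\I$ is of type $FP_\infty$, and $\C^T$ has properties {\rm(a)--(c)} of Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

For $\C=\Vect$ and $T=H\ot-$, this gives the statement announced in the abstract.

\begin{corollary}
Let $H$ be a countably generated Hopf algebra with bijective antipode. Assume that $\Ext^j_H(\Bbbk,H)=0$ for $j<n$, and that $E=\Ext^n_H(\Bbbk,H)$ is non-zero and finite dimensional. Then:
\begin{enumerate}
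\item On both sides, $H$ is Artin--Schelter Gorenstein: it has injective dimension $n$, the space $E$ is one-dimensional, and $\Ext^j_H(\Bbbk,H)=0$ for $j\neq n$.
\item Every finite dimensional module has a resolution by finitely generated free modules. In particular, the augmentation ideal is finitely generated as a one-sided ideal.
\item For every module $M$ of finite projective dimension, $\Ext^j_H(\Bbbk,M)\cong\Tor^H_{n-j}(E,M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\Omega=\Bbbk$ and $T\Omega=H$, so Theorem~\ref{monad} applies. The antipode exchanges left and right modules. For the second assertion, tensor a resolution of $\Bbbk$ with the given module. The third is Theorem~\ref{main}(b), since $\Gamma(\Int^n\ot-)\cong E\ot_H-$ by~\eqref{eq:int} and cocontinuity.
\end{proof}

\begin{example}
For group algebras, the corollary is an algebraic form of the theorem of Margolis~\cite{margolis}. Other choices of $\C$ give other instances of Theorems~\ref{main} and~\ref{monad}. If $\C$ is braided, one may take $T=H\ot-$ for any Hopf algebra $H$ in $\C$ with invertible antipode; this includes graded Hopf algebras and Hopf superalgebras. One may also let $U$ be the restriction of smooth complex representations of a totally disconnected locally compact group to a compact open subgroup. Then $L$ is compact induction, and the Hopf condition is the projection formula.
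\end{example}

\subsection{Integrals beyond the first degree are not unique}

We finally show that a finite object of integrals need not be invertible when some integral of lower degree is non-zero. The examples come from right-angled Coxeter groups. Davis~\cite{davis} observed that a nerve which is an orientable pseudomanifold produces top cohomology of rank one. We shall place several surfaces on the same set of vertices.

\begin{lemma}\label{nerve}
For every $r\geq1$, there is a finite $2$-dimensional simplicial complex $N$ with the following properties:
\begin{enumerate}
\item $N$ is a union of $r$ triangulated tori. Each of them contains all the vertices of $N$, and no two share an edge.
\item $N$ is flag, and every cycle of length $4$ in $N$ has a diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the quotient of the equilateral triangulation of the plane by $m$ times its lattice of vertices. For $m\geq5$, closed edge paths of length at most $4$ lift to closed paths in the plane, so $\Theta$ has the second property. We take $m$ large with respect to $r$ and glue in copies of $\Theta$ one at a time, along bijections of vertex sets. It suffices to arrange that each cycle of length $2$, $3$ or $4$ in the resulting multigraph lies in a single copy. We use the switching argument of Erd\H os and Sachs~\cite{es}.

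Let $A$ be the graph already constructed, and $A'$ a new copy of the $1$-skeleton of $\Theta$. Given a bijection between their vertex sets, join corresponding vertices of $A\sqcup A'$ by edges, called \emph{bridges}. Call a cycle \emph{mixed} if it contains a bridge. Choose the bijection so that the least length $\ell$ of a mixed cycle is maximal and, subject to this, the number of mixed cycles of length $\ell$ is minimal.

Suppose that $\ell\leq8$, and let $uu'$ be a bridge on a mixed cycle of length $\ell$. The degrees are at most $6r+1$. So for large $m$ there is a bridge $vv'$ at distance more than $8$ from $uu'$. Replace these two bridges by $uv'$ and $vu'$. A cycle of length at most $8$ through a new bridge must use both new bridges, together with a path from $u$ to $u'$ and a path from $v$ to $v'$. Each of these paths formed a mixed cycle with one of the old bridges, so the new cycle has length at least $2\ell$. We have thus destroyed a mixed cycle of length $\ell$ and created none of length at most $\ell$, contrary to our choice.

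Hence $\ell>8$. Contract the bridges. A cycle of length at most $4$ with edges from both $A$ and $A'$ would lift to a mixed cycle of length at most $8$, so there is none.
\end{proof}

\begin{theorem}\label{nonunique}
For every $r\geq1$, there is a torsion-free word hyperbolic group $G$, with a finite $3$-dimensional classifying space, such that
\[
\Ho^3(G,\Z G)\cong\Z^r,
\]
while $\Ho^2(G,\Z G)$ is free abelian of infinite rank and $\Ho^j(G,\Z G)=0$ for $j\neq2,3$.

Consequently, for every field $\Bbbk$, every $n\geq3$ and every $r\geq1$, there is a Hopf monad on $\Vect$ with a right adjoint and with $\I$ of type $FP_\infty$, such that $\Int^n$ has dimension $r$ and $\Int^j=0$ for $j\neq n-1,n$.
\end{theorem}

\begin{proof}
Let $S$ be the vertex set of the complex $N$ of Lemma~\ref{nerve}, and let $W$ be the right-angled Coxeter group with nerve $N$. It is infinite, and it is word hyperbolic because every $4$-cycle of $N$ has a diagonal~\cite[Chapter~12]{davisbook}. Its commutator subgroup $G$ has finite index, and acts freely and cocompactly on the contractible $3$-dimensional Davis complex. By Shapiro's lemma, $\Ho^*(G,\Z G)\cong\Ho^*(W,\Z W)$.

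For $w\in W$, let $\sigma(w)$ be the set of those $s\in S$ for which $ws$ is shorter than $w$. It is empty for $w=1$, and is the vertex set of a simplex otherwise. Write $N-\sigma$ for the full subcomplex on $S\setminus\sigma$. The formula of Davis~\cite{davis}, \cite[Section~8.5]{davisbook}, states that
\[
\Ho^j(W,\Z W)\cong\bigoplus_{w\in W}\widetilde\Ho^{\,j-1}(N-\sigma(w);\Z).
\]

Let $\Theta_1,\dots,\Theta_r$ be the tori of $N$. They share no edges, so
\[
\Ho^2(N-\sigma)\cong\bigoplus_i\Ho^2(\Theta_i-\sigma),
\]
and each $\Ho_1(\Theta_i-\sigma)$ injects into $\Ho_1(N-\sigma)$. For $\sigma=\emptyset$, this gives $\Ho^2(N)\cong\Z^r$.

Now let $\sigma$ be a non-empty simplex, lying in $\Theta_a$, say. \emph{Every} torus contains the vertices of $\sigma$. So each $\Theta_i-\sigma$ is a proper subcomplex of a connected surface, and $\Ho^2(N-\sigma)=0$. Moreover, $\Theta_a-\sigma$ has the homotopy type of a punctured torus and contains all the vertices of $N-\sigma$. Hence $N-\sigma$ is connected, and $\Ho^1(N-\sigma)$ is free abelian of positive rank, as is also the case for $N$. Davis' formula now gives the first assertion.

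For the second, take the monad of tensoring with the group algebra of $G\times\Z^{n-3}$. This group has a finite classifying space, and the cohomology groups computed above are free abelian. The claim follows from the K\"unneth and universal coefficient formulas.
\end{proof}

\end{document}
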